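# ON THE EMBEDDED TOTALLY GEODESIC SURFACES OF A BIANCHI ORBIFOLD

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $K$ be an imaginary quadratic field of discriminant $-\Delta$ with ring of integers $\mathcal O$, and let $\Omega=\mathrm{SL}(2,\mathcal O)\backslash\mathbb H^3$ be its Bianchi orbifold. It contains infinitely many immersed totally geodesic surfaces of finite area. Such a surface is *embedded* if any two of its lifts to $\mathbb H^3$ are equal or disjoint.

We decide which of these surfaces are embedded, and we count them. The count is Theorem (6.1), which says that their number is
$$\frac{\Delta}{8}\prod_{p\mid\Delta}(1+\Delta_p^{-2})+O(\Delta^{1/2+\epsilon}),$$
where $\Delta_p$ is the $p$-part of $\Delta$. The exponent $1/2$ is best possible.

The criterion is Theorem (4.1). Each surface has an invariant $n$, a positive integer. If $K$ has no ideal class of order four, the surface is embedded exactly when $4n\le\Delta$, and its lifts to the principal congruence cover of level $m$ are embedded exactly when $4n\le m^2\Delta$. For other fields there can be further embedded surfaces. They cross themselves $p$-adically for every $p$, and a reciprocity law prevents a global crossing. We describe these surfaces in $\Omega$ in closed form for $4n\le2\Delta$. Beyond that range the criterion is a test at finitely many primes, and we do not have a closed form for it.

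The counting problem was posed, for closed surfaces, by Jung and Reid [7]. They proved that for large $\Delta$ the number of closed embedded surfaces is $\gg\Delta$ and $\ll\Delta^{1+\epsilon}$, and that it is $\ll\Delta$ when $\Delta$ is prime. For the cover of level $m$ they gave a sufficient condition that is linear in $m$. Lowry-Duda and Zubrilina [9] made the lower bound explicit and found the 41 fields with no closed embedded surface, using a computer search to exhibit self-intersections. The sufficiency of $4n<\Delta$ is due to these two papers (see [9, Proposition 2.4]). What is new here is the converse, its exceptions, and the resulting count.

In particular, the number of closed embedded surfaces has exact order $\Delta$ for all large $\Delta$. To show that it has the main term displayed above, we use the zero-free half-plane of the recent preprint [13]. Only Corollary (6.3) depends on that preprint.

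In §1, we classify integral binary Hermitian forms. A self-intersection is an orbit of pairs of such forms, and in §2 we prove a local–global criterion for the existence of a pair with a given angle. The method there is that of spinor exceptions, which goes back to Kneser [8] and was interpreted as a Brauer–Manin obstruction by Colliot-Thélène and Xu [2]. In §3, we evaluate the criterion for the smallest possible angle. In §4, we deduce the embedding criterion. In §5, we estimate the contributions of the different kinds of forms, and in §6 we add them up.

We write $\mathrm N$ and $\mathrm{Tr}$ for the norm and trace of $K/\mathbb Q$, and $\mathfrak d=\sqrt{-\Delta}\,\mathcal O$ for the different. A subscript $p$ on a lattice or a vector space denotes its $p$-adic completion. The Hilbert symbol is $(\ ,\ )_p$, and $\chi_p=(\,\cdot\,,-\Delta)_p$. The kernel of $\chi_p$ on $\mathbb Z_p^\times$ is $\mathrm N(\mathcal O_p^\times)$, and the conductor of $\chi_p$ is $\Delta_p$. We write $-\Delta=\prod_{p\mid\Delta}p^*$ for the factorization into prime discriminants.

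For an integer $m\ge1$, let $\Gamma(m)\subset\Gamma=\mathrm{SL}(2,\mathcal O)$ and $\Gamma_p(m)\subset\Gamma_p=\mathrm{SL}(2,\mathcal O_p)$ be the principal congruence subgroups of level $m$. We put $\Omega(m)=\Gamma(m)\backslash\mathbb H^3$. As in [7], a surface may be a non-orientable orbifold. Implied constants depend at most on $\epsilon>0$.

Strong approximation is used in the following form [14, Theorem 7.12]. If $H$ is a simply connected almost $\mathbb Q$-simple group and $H(\mathbb R)$ is not compact, then $H(\mathbb Q)$ is dense in the group of finite adelic points of $H$.

## §1 Integral binary Hermitian forms

Let $V$ be the $\mathbb Q$-vector space of forms
$$h=[a,B,c],\qquad h(\xi,\eta)=a\mathrm N(\xi)+\mathrm{Tr}(B\bar\xi\eta)+c\mathrm N(\eta),$$
where $a,c\in\mathbb Q$ and $B\in K$. The quadratic form $Q(h)=\mathrm N(B)-ac$ has signature $(3,1)$. Its bilinear form is
$$\langle h,h'\rangle=Q(h+h')-Q(h)-Q(h')=\mathrm{Tr}(B\bar B')-ac'-a'c.$$
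Let $G$ be $\mathrm{SL}(2)_K$ regarded as a group over $\mathbb Q$. It acts on $V$ by $h^g(v)=h(gv)$ and preserves $Q$. The matrix $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ fixes $a$ and replaces $B$ by $B+az$.

We define
$$L=\{[a,B,c]\mid a,c\in\mathbb Z,\ B\in\mathcal O\},\qquad L^*=\{[a,B,c]\mid a,c\in\mathbb Z,\ B\in\mathfrak d^{-1}\}.$$
Then $L^*$ is the dual lattice of $L$, and it consists of the forms with integer values on $\mathcal O^2$. An element of $L^*$ or $L_p^*$ is called *primitive* if it is a primitive vector of that lattice. For $h\in L^*$, we put $n=n(h)=\Delta Q(h)\in\mathbb Z$. This normalization is also used in [11].

Suppose $h\in L^*$ is primitive and $n>0$. The circle $h=0$ bounds a plane in $\mathbb H^3$, and we denote its image in $\Omega(m)$ by $\Sigma_h$. The following facts are standard (see [10, §9.6] and [7, §3]). Every totally geodesic surface of finite area in $\Omega(m)$ is of this form. We have $\Sigma_h=\Sigma_{h'}$ if and only if $h'\in\pm h^{\Gamma(m)}$. The surface is closed if and only if $n\notin\mathrm N(K^\times)$. The planes of two forms $h,h'$ with the same $n$ cross if and only if $|\langle h,h'\rangle|<2n/\Delta$.

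Let
$$J_m(h)=\{Q(h^\gamma-h)\mid\gamma\in\Gamma(m)\}.$$
Since $\langle h,h'\rangle=2n/\Delta-Q(h'-h)$, we get
$$\Sigma_h\text{ is embedded in }\Omega(m)\iff J_m(h)\cap(0,4n/\Delta)=\emptyset.\tag{1.1}$$
An element $j$ of this intersection corresponds to a crossing at the angle $\arccos(1-j\Delta/2n)$.

For $m=1$, the next lemma is the congruence used in [7] and [9].

**Lemma (1.2)** *If $h\in L_p^*$ and $\gamma\in\Gamma_p(m)$, then $h^\gamma-h\in mL_p$. Consequently $J_m(h)\subset m^2\mathbb Z$ for $h\in L^*$.*

*Proof.* The matrix of $h$ is $B\omega+M$, where
$$\omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad M=\begin{pmatrix}a&0\\ \mathrm{Tr}\,B&c\end{pmatrix}.$$
The entries of $M$ lie in $\mathbb Z_p$, so ${}^t\bar\gamma M\gamma\equiv M\bmod m$. Also $\bar\gamma\equiv\gamma\bmod m\mathfrak d_p$ and ${}^t\gamma\omega\gamma=\omega$. So ${}^t\bar\gamma\omega\gamma\equiv\omega\bmod m\mathfrak d_p$. Since $B\in\mathfrak d_p^{-1}$, the Hermitian matrix of $h^\gamma-h$ has entries in $m\mathcal O_p$.

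Q.E.D.

In particular, the class $\mu(h)$ of $B$ in $\mathfrak d^{-1}/\mathcal O$ depends only on the orbit of $h$, and the same holds locally. There is one more invariant.

**Lemma (1.3)** *Let $h\in L_p^*$ be primitive, and let $U$ be the set of units of $\mathbb Z_p$ which are values of $h$ on $\mathcal O_p^2$.*

(1) *The set $U$ is not empty. If $a\in U$, then $h$ is $\Gamma_p$-equivalent to a form $[a,B,c]$, and its orbit is determined by $a$, $\mu(h)$ and $Q(h)$.*

(2) *If $p\mid\Delta$ and $Q(h)\in\Delta_p\mathbb Z_p$, then $h\in L_p$ and $U$ is a single coset of $\mathrm N(\mathcal O_p^\times)$. Otherwise $U=\mathbb Z_p^\times$.*

*Proof.* If all values of $h$ were divisible by $p$, then $h/p$ would lie in $L_p^*$. So $U\neq\emptyset$. Suppose $a=h(v)$ is a unit. Since $h(\pi v')=\mathrm N(\pi)h(v')$, the vector $v$ is not divisible by a prime element $\pi$ of $\mathcal O_p$. So it is the first column of an element of $\Gamma_p$, and we may assume $h=[a,B,c]$. A unipotent matrix moves $B$ to any element of $B+\mathcal O_p$, and $c$ is then determined by $Q(h)$. This proves (1).

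The set $U$ is stable under $\mathrm N(\mathcal O_p^\times)$. So (2) holds if $p\nmid\Delta$. Suppose $p\mid\Delta$, and put $F=[1,B,ac]$ and $Q=Q(h)$. Since $a\,h(\xi,\eta)=F(a\xi,\eta)$, we have to decide whether $F$ takes a unit value which is not a norm. Note that $B\in\mathcal O_p$ if and only if $Q\in\mathbb Z_p$.

Suppose $B\in\mathcal O_p$. Then $F$ is equivalent to $\mathrm N(\xi)-Q\mathrm N(\eta)$. If $Q\in\Delta_p\mathbb Z_p$, every unit value is congruent to a norm modulo $\Delta_p$, and so is a norm. Suppose $Q\notin\Delta_p\mathbb Z_p$. If $p$ is odd, $\xi^2-Q\eta^2$ represents every class modulo $p$. If $p=2$, we choose $\eta$ so that $Q\mathrm N(\eta)$ has the same valuation as $\Delta_2/2$. Then $\chi_2(1-Q\mathrm N(\eta))=-1$.

Suppose $B\notin\mathcal O_p$ and $p$ is odd. Then $\beta=\sqrt{-\Delta}\,B$ and $\mathrm{Tr}\,\beta$ are units. For $z\in\mathbb Z_p$,
$$F(z\sqrt{-\Delta},1)\equiv ac-z\,\mathrm{Tr}\,\beta\pmod p,$$
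and this runs over all classes modulo $p$.

Finally, suppose $B\notin\mathcal O_p$ and $p=2$. If $B\notin2\mathfrak d_2^{-1}$, there is $\eta\in\mathcal O_2$ with $\mathrm{Tr}(B\eta)=1$. Then $F(1,\eta\Delta_2/2)\equiv1+\Delta_2/2\bmod\Delta_2$, which is not a norm. If $B\in2\mathfrak d_2^{-1}$, then $\Delta=4d$ with $d\equiv2\bmod4$, and $F$ is equivalent to a form $[1,\sqrt{-d}/2,c']$. Its value at $(1,2\sqrt{-d})$ is $1-2d+4c'd\equiv5\bmod8$, which is not a norm. This proves (2).

Q.E.D.

For $n>0$, we define
$$R(n)=\{p\mid\Delta\ :\ \Delta_p^2\mid n\}.$$
If $h$ is primitive and $p\in R(n(h))$, then $\chi_p$ is constant on the unit values of $h$. We denote this sign by $\varepsilon_p(h)$.

The surfaces in $\Omega$ were classified by James and Maclachlan [6]. We prove the version that we need.

**Proposition (1.4)** (1) *Suppose $h,h'\in V$ and $Q(h)=Q(h')>0$. If $h,h'$ are $\Gamma_p(m)$-equivalent for all $p$, they are $\Gamma(m)$-equivalent.*

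(2) *Let $n>0$. The invariants $\mu$ and $(\varepsilon_p)$ give a bijection from the set of $\Gamma$-orbits of primitive forms with invariant $n$ to*
$$\{\mu\in\mathfrak d^{-1}/\mathcal O\mid\mathrm N(\mu)\equiv n/\Delta\bmod\mathbb Z\}\times\{\pm1\}^{R(n)}.$$

*Proof.* As an indefinite quadratic form in four rational variables, $h$ represents $1$. So $h$ is $G(\mathbb Q)$-equivalent to $[1,0,-Q(h)]$, and so is $h'$. Write $h'=h^g=h^{\gamma_p}$ with $g\in G(\mathbb Q)$ and $\gamma_p\in\Gamma_p(m)$. The stabilizer $H=\mathrm{SU}(h)$ is simply connected, and $H(\mathbb R)\cong\mathrm{SL}(2,\mathbb R)$. Its finite adelic point $(\gamma_pg^{-1})_p$ lies in the open set $\prod_p\Gamma_p(m)g^{-1}$. By strong approximation, this set contains some $u\in H(\mathbb Q)$. Then $ug\in\Gamma(m)$ and $h^{ug}=h'$. This proves (1).

The map in (2) is injective by (1) and Lemma (1.3). Let $\mu$ and $(\varepsilon_p)$ be given. We choose a prime $a\nmid2\Delta n$ with $\chi_p(a)=\varepsilon_p$ for all $p\in R(n)$. The norm map $\mathcal O/a\mathcal O\to\mathbb Z/a\mathbb Z$ is surjective. So there is $B$ in the class $\mu$ such that $c=(\mathrm N(B)-n/\Delta)/a$ is an integer. The form $[a,B,c]$ is primitive because $a\nmid n$, and it has the given invariants.

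Q.E.D.

## §2 Pairs of forms and the angles of self-intersection

In this section we fix $m$, a primitive form $h$ with $n>0$, and an integer $j$ with $0<j<4n/\Delta$. We put
$$\delta=j(4n-j\Delta)>0.$$
Let $X$ be the variety of pairs $x=(x_1,x_2)\in V\oplus V$ such that
$$Q(x_1)=Q(x_2)=n/\Delta,\qquad Q(x_2-x_1)=j.$$

The group $G$ is the spin group of $V$. So for $k=\mathbb Q$ or $\mathbb Q_p$, the image of $G(k)$ in $\mathrm{SO}(V\otimes k)$ is the kernel of the spinor norm $\mathrm{sn}$. For $u\in k^\times$, let
$$\tau_u[a,B,c]=[ua,B,u^{-1}c].$$
This is the product of the reflections in $[u,0,-1]$ and $[1,0,-1]$. So $\mathrm{sn}(\tau_u)=u$.

Let $x\in X(k)$, and let $W$ be the span of $x_1,x_2$. We have $\langle x_1,x_2-x_1\rangle=-j$. So $Q|_W$ is a binary form of discriminant $j^2-4jn/\Delta=-\delta/\Delta$. Since $V$ is the sum of a hyperbolic plane and the norm form of $K$, the discriminant of $Q|_{W^\perp}$ is $\delta$ modulo squares. By Witt's theorem, and because $W^\perp$ has a reflection, $\mathrm{SO}(V\otimes k)$ acts transitively on $X(k)$. The stabilizer of $x$ is $\mathrm{SO}(W^\perp)$.

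**Lemma (2.1)** *Let $x,y\in X(\mathbb Q_p)$, and choose $\sigma\in\mathrm{SO}(V_p)$ with $\sigma x=y$. Then*
$$[y:x]_p=(\mathrm{sn}(\sigma),\delta)_p$$
*does not depend on $\sigma$. It equals $1$ if and only if $x,y$ are $G(\mathbb Q_p)$-equivalent.*

*Proof.* The spinor norms of $\mathrm{SO}(W^\perp)$ are the products of two non-zero values of $Q|_{W^\perp}$. These are exactly the elements $u$ with $(u,\delta)_p=1$. So the symbol is well defined, and it equals $1$ exactly when $\sigma$ can be chosen with trivial spinor norm.

Q.E.D.

Clearly $[z:x]_p=[z:y]_p[y:x]_p$. Let
$$X_p=\{x\in X(\mathbb Q_p)\mid x_1,x_2\in h^{\Gamma_p(m)}\}.$$
The binary form which defines $X$ is positive definite, so $X(\mathbb R)\neq\emptyset$. Therefore, if every $X_p$ is non-empty, then $X(\mathbb Q)\neq\emptyset$ by the Hasse–Minkowski theorem.

**Definition (2.2)** *For a base point $x^0\in X(\mathbb Q)$, we define*
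$$I_p=\{[x:x^0]_p\mid x\in X_p\}\subset\{\pm1\}.$$

**Lemma (2.3)** *Suppose $p\nmid2m\Delta\delta$ and $x^0\in L_p\oplus L_p$. Then $x^0\in X_p$ and $I_p=\{1\}$.*

*Proof.* The lattice $L_p=L_p^*$ is unimodular. Any pair in $X(\mathbb Q_p)\cap(L_p\oplus L_p)$ spans a unimodular sublattice, which is an orthogonal summand. In particular its components are primitive. So $x^0\in X_p$ by Lemma (1.3).

The orthogonal complements of two such sublattices are unimodular with the same determinant. Since $p$ is odd, they are isometric, and they have integral reflections. So every $x\in X_p$ is $\sigma x^0$ for some $\sigma\in\mathrm{SO}(L_p)$. The spinor norm of $\sigma$ is represented by a unit [12, 92:5]. Therefore $[x:x^0]_p=1$.

Q.E.D.

**Proposition (2.4)** *We have $j\in J_m(h)$ if and only if every $X_p$ is non-empty and there are $i_p\in I_p$ with $\prod_pi_p=1$.*

*Proof.* Suppose $x=(h,h^\gamma)\in X(\mathbb Q)$ with $\gamma\in\Gamma(m)$. Then $x\in X_p$ for all $p$, and $x=\sigma x^0$ for some rational $\sigma$. Since $\delta>0$, Hilbert reciprocity gives $\prod_p(\mathrm{sn}(\sigma),\delta)_p=1$.

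Conversely, let the $i_p$ be given. Almost all of them are $1$, each is a value of $(\,\cdot\,,\delta)_p$, and their product is $1$. So there is $u\in\mathbb Q^\times$ with $(u,\delta)_p=i_p$ for all $p$ [16, Chapter III, Theorem 4]. Put $y=\tau_ux^0$.

By Lemma (2.1), there are $g_p\in G(\mathbb Q_p)$ with $y^{g_p}\in X_p$. By Lemma (2.3) applied to $y$, we may take $g_p=1$ for almost all $p$. Strong approximation gives $g\in G(\mathbb Q)$ with $g\in g_p\Gamma_p(m)$ for all $p$. Then $y^g\in X_p$ for all $p$. By Proposition (1.4)(1), both components of $y^g$ lie in $h^{\Gamma(m)}$. Moving the first component to $h$, we get $j\in J_m(h)$.

Q.E.D.

## §3 The smallest angle

By Lemma (1.2), the smallest possible positive element of $J_m(h)$ is $m^2$. In this section we assume $4n>m^2\Delta$ and take $j=m^2$. Since $4n-m^2\Delta\equiv0,1\bmod4$, we can write
$$4n-m^2\Delta=st^2,\tag{3.1}$$
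where $t$ is a positive integer and $s$ is $1$ or a positive fundamental discriminant. Then $(\,\cdot\,,\delta)_p=(\,\cdot\,,s)_p$. We choose the base point
$$x^0=([1,-m/2,c_0],[1,m/2,c_0]),\qquad c_0=m^2/4-n/\Delta.$$

**Lemma (3.2)** (1) *If $x=([a,B,c],[a,B+m,c'])\in X(\mathbb Q_p)$ and $a\neq0$, then $[x:x^0]_p=(a,s)_p$.*

(2) *Let $a$ be a unit value of $h$ on $\mathcal O_p^2$. Then $(a,s)_p\in I_p$. If $p\mid\Delta$, then $(a\mathrm N(\pi),s)_p\in I_p$ for every $\pi\in K_p^\times$. In particular, every $X_p$ is non-empty.*

*Proof.* A unipotent element of $G(\mathbb Q_p)$ moves $B$ to $-m/2$. The third coefficients are determined by $Q$, so it moves $x$ to $\tau_ax^0$. This proves (1).

Since $\Gamma_p(m)$ is normal in $\Gamma_p$, the set $I_p$ does not change if we replace $h$ by a $\Gamma_p$-equivalent form. So in (2) we may assume $h=[a,B,c]$. Let $\pi=1$ if $p\nmid\Delta$, and let $\pi\in K_p^\times$ be arbitrary if $p\mid\Delta$. In both cases $\zeta=\pi/\bar\pi$ is a unit of norm one.

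The unipotent matrix with entry $m\zeta/a$ lies in $\Gamma_p(m)$, and it moves $h$ to $h'=[a,B+m\zeta,c']$. Since $Q(h'-h)=m^2$, we have $(h,h')\in X_p$. The matrix $\mathrm{diag}(\pi,\pi^{-1})$ multiplies first coefficients by $\mathrm N(\pi)$ and second coefficients by $\zeta^{-1}$. So (2) follows from (1).

Q.E.D.

**Proposition (3.3)** *Suppose $m^2\notin J_m(h)$. Then the following hold.*

(1) *We have $s=\prod_{p\in S}p^*$ for a subset $S\subset R(n)$ which contains every $p\in R(n)$ not dividing $m$.*

(2) *We have $I_p=\{\varepsilon_p(h)\}$ for $p\in S$ and $I_p=\{1\}$ for $p\notin S$. Moreover $\prod_{p\in S}\varepsilon_p(h)=-1$.*

(3) *Every prime dividing $\Delta/s$ splits in $\mathbb Q(\sqrt s)$, and every prime dividing $s$ splits in $\mathbb Q(\sqrt{-\Delta/s})$.*

(4) *The class group of $K$ has an element of order four.*

*Proof.* The sets $I_p$ are non-empty. By Proposition (2.4), each of them has one element, and the product of these elements is $-1$. Let $S$ be the set of primes dividing $s$.

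If $p\notin R(n)$, Lemmas (1.3) and (3.2) show that $(\,\cdot\,,s)_p$ is trivial on $\mathbb Z_p^\times$. So $p\nmid s$, and hence $S\subset R(n)$.

If $p\mid\Delta$, Lemma (3.2) shows that $(\,\cdot\,,s)_p$ is trivial on $\mathrm N(K_p^\times)$. So this character is either trivial or equal to $\chi_p$. It is ramified exactly when $p\in S$. Therefore $s$ is a square in $\mathbb Q_p$ if $p\notin S$, and $-\Delta/s$ is a square in $\mathbb Q_p$ if $p\in S$. In the second case, the prime discriminant of $s$ at $p$ is $p^*$. This gives $s=\prod_{p\in S}p^*$ and (3). Part (2) now follows from Lemma (3.2)(2).

Suppose $p\in R(n)$ and $p\nmid m$. Then
$$\frac{st^2}{-\Delta}=m^2-\frac{4n}{\Delta}\in m^2(1+4\Delta_p\mathbb Z_p)$$
is a square in $\mathbb Q_p$. So $p$ ramifies in $\mathbb Q(\sqrt s)$. This completes the proof of (1).

Part (4) is the criterion of Rédei and Reichardt [15], and we recall the argument. By (2), $s>1$. So the genus character attached to $-\Delta=s\cdot(-\Delta/s)$ is non-trivial. By (3), it is trivial on the ramified prime ideals, which generate the $2$-torsion of the class group. So it is the square of a character, and that character has order four.

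Q.E.D.

For $m=1$, we can give a necessary and sufficient condition.

**Definition (3.4)** *A primitive form $h$ is exceptional if $4n>\Delta$ and the following conditions hold.*

(1) *$4n-\Delta=st^2$, where $s=\prod_{p\in R(n)}p^*$ and $t$ is a positive integer.*

(2) *Every prime factor of $t$ splits in $\mathbb Q(\sqrt s)$.*

(3) *$\prod_{p\in R(n)}\varepsilon_p(h)=-1$.*

**Proposition (3.5)** *Suppose $4n>\Delta$. Then $1\notin J_1(h)$ if and only if $h$ is exceptional.*

*Proof.* Here $\delta=4n-\Delta$. Suppose $1\notin J_1(h)$. Conditions (1) and (3) of Definition (3.4) follow from Proposition (3.3).

Let $\ell$ be a prime factor of $t$. At a prime in $R(n)$, the numbers $\delta,\Delta,s$ have the same valuation. So $\ell\nmid s$. If $\ell\mid\Delta$, it splits by Proposition (3.3)(3). Suppose $\ell\nmid\Delta$. Then $\ell$ is odd, and $c_0=-\delta/4\Delta\in\ell^2\mathbb Z_\ell$. Both components of
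$$\tau_\ell x^0=([\ell,-1/2,c_0/\ell],[\ell,1/2,c_0/\ell])$$
are primitive in $L_\ell^*$. So this pair lies in $X_\ell$ by Lemma (1.3). Therefore $(\ell,s)_\ell\in I_\ell=\{1\}$, and $\ell$ splits. So $h$ is exceptional.

Conversely, suppose $h$ is exceptional. By Proposition (2.4), it is enough to show that $I_p=\{\varepsilon_p(h)\}$ for $p\in R(n)$ and $I_p=\{1\}$ for all other $p$. This is clear if $p$ splits in $\mathbb Q(\sqrt s)$.

If $p$ is inert in $\mathbb Q(\sqrt s)$, then $p\nmid\delta$. We claim that $p\nmid\Delta$. Otherwise $p$ is odd, because $\delta$ is even when $\Delta$ is. Writing $h=[a,B,c]$ and $\beta=\sqrt{-\Delta}\,B$, we would then have
$$\delta\equiv4n\equiv4\mathrm N(\beta)\equiv(\mathrm{Tr}\,\beta)^2\pmod p,$$
and $p$ would split.

So two cases remain: either $p\in R(n)$, or $p\nmid\Delta\delta$ and $p$ is inert in $\mathbb Q(\sqrt s)$. Let $x\in X_p$ and $\lambda=x_2-x_1$. In both cases $x_1,\lambda\in L_p$. Since $\langle x_1,\lambda\rangle=-1$, the form $\lambda$ is primitive in $L_p^*$. Also $Q(\lambda)=1$ and $\mu(\lambda)=0$. By Lemma (1.3), we may assume after applying an element of $\Gamma_p$ that $\lambda=[0,1,1]$.

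Now write $x_1=[a,B,c]$ and $B-\bar B=y\sqrt{-\Delta}$, where $y\in\mathbb Z_p$. The equations $\langle x_1,\lambda\rangle=-1$ and $Q(x_1)=n/\Delta$ give
$$\mathrm{Tr}\,B=a-1,\qquad\delta=\Delta^2y^2+\Delta a(a-2-4c).\tag{3.6}$$

We show that $a$ is a unit. Suppose $p\mid a$. In the first case, $\mathrm N(B)=n/\Delta+ac$ is divisible by $p$. As $p$ ramifies in $K$, this implies $p\mid\mathrm{Tr}\,B$, contrary to (3.6). In the second case, $a(a-2-4c)$ is divisible by $p$, and by $8$ if $p=2$. So the unit $\delta$ is a square in $\mathbb Z_p$ by (3.6), which is again a contradiction.

By Lemma (3.2)(1), $[x:x^0]_p=(a,s)_p$. This is $\chi_p(a)=\varepsilon_p(h)$ in the first case and $1$ in the second.

Q.E.D.

## §4 The embedding criterion

**Theorem (4.1)** *Let $h$ be a primitive form with $n>0$, and let $m\ge1$.*

(1) *If $4n\le m^2\Delta$, then $\Sigma_h$ is embedded in $\Omega(m)$.*

(2) *The converse holds if $R(n)$ is empty, or if $K$ has no ideal class of order four.*

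(3) *If $4n>\Delta$ and $\Sigma_h$ is embedded in $\Omega$, then $h$ is exceptional. If $h$ is exceptional and $4n\le2\Delta$, then $\Sigma_h$ is embedded in $\Omega$.*

(4) *In all cases, $\Sigma_h$ is embedded in $\Omega(m)$ if and only if the condition of Proposition (2.4) fails for every multiple $j$ of $m^2$ with $0<j<4n/\Delta$.*

*Proof.* Parts (1) and (4) follow from (1.1), Lemma (1.2) and Proposition (2.4). If $4n>m^2\Delta$ and $\Sigma_h$ is embedded in $\Omega(m)$, then $m^2\notin J_m(h)$. So (2) follows from Proposition (3.3), and the first assertion of (3) follows from Proposition (3.5). If $\Delta<4n\le2\Delta$, the only integer in $(0,4n/\Delta)$ is $1$. So the second assertion of (3) also follows from Proposition (3.5).

Q.E.D.

The hypothesis in (2) cannot be dropped, even for closed surfaces.

**Example (4.2)** Let $q\equiv59\bmod180$ be a prime. Put $\Delta=5q$ and $n=5(q+1)/4$. Then $R(n)=\{5\}$ and $4n-\Delta=5$. Since $5$ is a square modulo $q$, the integer $n$ is a square modulo $\Delta$. So by Proposition (1.4), there are primitive forms with invariant $n$ and either value of $\varepsilon_5$.

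Those with $\varepsilon_5=-1$ give embedded surfaces in $\Omega$, and those with $\varepsilon_5=1$ do not. All these surfaces are closed, because $3$ is inert in $K$ and divides $n$ exactly once. For $q=59$, we have $\Delta=295$ and $n=75$. The surface of $[2,55/\sqrt{-295},5]$ is embedded, and the surface of $[1,55/\sqrt{-295},10]$ is not.

The next proposition shows that for large $\Delta$ and $m=1$, only $j\le24$ has to be tested in Theorem (4.1)(4). It is not effective, and it is not used later.

**Proposition (4.3)** *There are only finitely many pairs $(K,\Sigma_h)$ such that $\Sigma_h$ is embedded in $\Omega$ and $4n>25\Delta$.*

*Proof.* Put $z=4n/\Delta$. Since $J_m(h)\subset J_1(h)$, Proposition (3.3) applies for $m=1,\dots,5$. Let $s_m$ be the number $s$ in (3.1). By Proposition (3.3)(1), $s_1s_m$ is a square times a positive divisor $e_m$ of $30$. So there are rational numbers $y_m$ with
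$$(z-1)(z-m^2)=e_my_m^2\qquad(m=2,3,4,5).$$
For each choice of the $e_m$, these equations define a geometrically connected $(\mathbb Z/2\mathbb Z)^4$-cover of the $z$-line, branched at five points. Its genus $g$ satisfies $2g-2=-32+5\cdot8$, so $g=5$. By Faltings' theorem [4], a curve of genus at least two has finitely many rational points. So $z$ lies in a finite set.

Fix $z$. Every prime in $R(n)$ divides the numerator of $z$, so there are finitely many possibilities for $s_1$. The equation $\Delta(z-1)=s_1t^2$ then determines $\Delta$ modulo squares. Hence it determines $K$ and $n$. By Proposition (1.4), there are finitely many surfaces with given $K$ and $n$.

Q.E.D.

## §5 Contributions to the count

From now on we only count surfaces in $\Omega$. By Proposition (1.4), the number of $\Gamma$-orbits of primitive forms with invariant $n>0$ is
$$w(n)=2^{\#R(n)}r(n),\qquad r(n)=\#\{\beta\in\mathcal O/\mathfrak d\mid\mathrm N(\beta)\equiv n\bmod\Delta\}.$$

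We have $r=\prod_{p\mid\Delta}r_p$, where $r_p(n)$ counts the solutions of $\mathrm N(\beta)\equiv n\bmod\Delta_p$ in $\mathcal O_p/\mathfrak d_p$. The function $r_p$ has period $\Delta_p$ and mean value $1$, and $r_p(n)=1$ if $\Delta_p\mid n$. For odd $p$, $r_p(n)=1+\left(\frac np\right)$. In particular $w(n)\ll\Delta^\epsilon$. We put
$$\kappa=\prod_{p\mid\Delta}(1+\Delta_p^{-2}),\qquad P=\prod_{\substack{\ell\le\Delta\\ \ell\text{ inert in }K}}\left(1-\frac1\ell\right).$$
Note that $1<\kappa<15/\pi^2$.

We first consider the forms with $4n\le\Delta$. As in [7], we use the Pólya–Vinogradov inequality.

**Lemma (5.1)** *Uniformly for $q\ge1$ prime to $\Delta$ and $b\in\mathbb Z$,*
$$\sum_{\substack{0<n\le\Delta/4\\ n\equiv b\bmod q}}w(n)=\frac{\kappa\Delta}{4q}+O(\Delta^{1/2+\epsilon}).$$

*Proof.* Let $D$ run over the positive divisors of $\Delta$ which are prime to $\Delta/D$. Then $2^{\#R(n)}$ is the number of $D$ with $D^2\mid n$. Fix $D$, and restrict the sum to $D^2\mid n$. For such $n$, $r(n)=\prod_{p\mid\Delta/D}r_p(n)$.

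If $\Delta/D$ is even, we divide the sum into at most eight classes modulo $\Delta_2$, on each of which $r_2$ is constant. The product of the remaining factors is $\sum_e\left(\frac ne\right)$, where $e$ runs over the odd divisors of $\Delta/D$. The term $e=1$ contributes $\Delta/(4qD^2)+O(1)$. For $e>1$, we sum a primitive character modulo $e$ over progressions whose difference is prime to $e$. Each such sum is $O(\sqrt e\log e)$. Summing over $e$ and $D$ gives the lemma.

Q.E.D.

Next we consider the exceptional forms.

**Proposition (5.2)** *The number of embedded surfaces with $4n>\Delta$ is $O(\Delta^{1/2+\epsilon})$.*

*Proof.* For such a surface, $4n-\Delta=st^2$ with $s=\prod_{p\in R(n)}p^*$. There are $O(\Delta^\epsilon)$ choices of $s$, and $w(n)\ll\Delta^\epsilon$. So it is enough to count the values of $t$ for a fixed $s$.

Let $m$ be the least prime not dividing $\Delta$. Then $m\ll\log\Delta$. If $4n\le m^2\Delta$, then $t\le m\sqrt\Delta$. Suppose $4n>m^2\Delta$. Then $m^2\notin J_m(h)$, and Proposition (3.3)(1) gives $4n-m^2\Delta=st'^2$ with the same $s$. So
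$$s(t-t')(t+t')=(m^2-1)\Delta.$$
By the divisor bound, this leaves $O(\Delta^\epsilon)$ values of $t$.

Q.E.D.

Finally we consider the surfaces with cusps.

**Proposition (5.3)** *The number of embedded surfaces which are not closed is $O(P\Delta)$.*

*Proof.* Since $P\gg1/\log\Delta$, Proposition (5.2) allows us to assume $4n\le\Delta$. Let $\rho(n)$ be the product of the primes which are inert in $K$ and divide $n$ exactly once. If the surface is not closed, then $n$ is a norm, and so $\rho(n)=1$.

Let $q$ be a squarefree product of inert primes. The condition $q\mid\rho(n)$ defines $\varphi(q)$ classes modulo $q^2$. By Lemma (5.1),
$$\sum_{\substack{0<n\le\Delta/4\\ q\mid\rho(n)}}w(n)=\frac{\varphi(q)}{q^2}\cdot\frac{\kappa\Delta}4+O(q\Delta^{1/2+\epsilon}).$$

Let $\mathcal P$ be the product of the inert primes less than $\Delta^{1/50}$. The fundamental lemma of the sieve [5, Lemma 6.3] gives weights $\lambda_q$, supported on $q\mid\mathcal P$ with $q\le\Delta^{1/5}$, such that $\lambda_1=1$, $|\lambda_q|\le1$, $\sum_{q\mid k}\lambda_q\ge0$ for all $k$, and
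$$\sum_q\lambda_q\frac{\varphi(q)}{q^2}\ll\prod_{\ell\mid\mathcal P}\left(1-\frac{\ell-1}{\ell^2}\right).$$
By Mertens' theorem, the last product is $\ll P$. Therefore
$$\sum_{\substack{0<n\le\Delta/4\\ \rho(n)=1}}w(n)\le\sum_{0<n\le\Delta/4}w(n)\sum_{q\mid\rho(n)}\lambda_q\ll P\Delta+\Delta^{9/10+\epsilon}.$$
Taking $\epsilon=1/20$, we get the proposition.

Q.E.D.

## §6 The number of embedded surfaces

Let $E(K)$ be the number of embedded totally geodesic surfaces of finite area in $\Omega$, and let $E_c(K)$ be the number of closed ones. We put $r(\Delta/4)=0$ if $\Delta$ is odd.

**Theorem (6.1)** *For every imaginary quadratic field $K$,*
$$E(K)=\frac{\kappa\Delta}8+O(\Delta^{1/2+\epsilon}),\qquad E_c(K)=\frac{\kappa\Delta}8+O(P\Delta),$$
*with effective implied constants. If $K$ has no ideal class of order four, then*
$$E(K)=\frac12\sum_{0<n<\Delta/4}w(n)+r(\Delta/4).$$

*Proof.* Surfaces correspond to $\Gamma$-orbits of primitive forms up to sign. If $h$ is equivalent to $-h$, then $4n/\Delta=Q(-h-h)$ is an integer by Lemma (1.2). So for $4n<\Delta$ there are exactly $w(n)/2$ surfaces with invariant $n$.

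Suppose $4n=\Delta$. Then $R(n)$ is empty. Also $2B\in\mathfrak d^{-1}$ has integral norm, so $2B\in\mathcal O$. By Proposition (1.4), $h$ is equivalent to $-h$. So there are $r(\Delta/4)$ surfaces with this invariant.

All these surfaces are embedded by Theorem (4.1)(1). Their number is $\kappa\Delta/8+O(\Delta^{1/2+\epsilon})$ by Lemma (5.1). The other embedded surfaces are counted by Proposition (5.2). By Theorem (4.1)(2), there are no others if $K$ has no ideal class of order four. The formula for $E_c(K)$ follows from Proposition (5.3).

Q.E.D.

In particular $E_c(K)\ll\Delta$. Together with the lower bound of [7, Theorem 1.1], this shows that $E_c(K)\asymp\Delta$ for all large $\Delta$.

**Corollary (6.2)** *Suppose $\Delta=p$ is prime, and let $h_K$ be the class number of $K$. Then $E(K)$ is the number of quadratic residues modulo $p$ in the interval $(0,p/4)$. That is,*
$$E(K)=\begin{cases}\dfrac{p-3}8&p\equiv3\bmod8,\\[2mm]\dfrac{p-3}8+\dfrac{h_K}2&p\equiv7\bmod8.\end{cases}$$

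*Proof.* The class number is odd, and $w(n)=1+\left(\frac np\right)$ for $0<n<p/4$. By Dirichlet's formula (see [1]), the sum $\sum_{0<n<p/4}\left(\frac np\right)$ is $0$ in the first case and $h_K$ in the second.

Q.E.D.

The last corollary uses the theorem of [13] that no Dirichlet $L$-function has a zero with real part greater than $7/8$.

**Corollary (6.3)** *Granting the theorem of [13], as $\Delta\to\infty$,*
$$E_c(K)=\frac{\kappa\Delta}8\left(1+O\left(\sqrt{\frac{\log\log\Delta}{\log\Delta}}\right)\right).$$

*Proof.* Let $\chi$ be the quadratic character of $K$. The zero-free half-plane and the explicit formula [3, §19] give
$$\sum_{\ell\le y}\chi(\ell)\log\ell\ll y^{7/8}\log^2(\Delta y).$$
Put $y_0=(\log\Delta)^{24}$. For $y_0\le y\le\Delta$, the right hand side is $\ll y^{23/24}$. By partial summation, $\sum_{y_0<\ell\le\Delta}\chi(\ell)/\ell=O(1)$. The sum of $1/\ell$ over the ramified primes in this range is also $O(1)$. So
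$$\sum_{\substack{\ell\le\Delta\\ \ell\text{ inert}}}\frac1\ell\ge\frac12(\log\log\Delta-\log\log\log\Delta)-O(1).$$
Therefore $P\ll(\log\log\Delta/\log\Delta)^{1/2}$, and the corollary follows from Theorem (6.1).

Q.E.D.

**Remark (6.4)** For primes $\Delta\equiv7\bmod8$, Corollary (6.2) gives $E(K)-\kappa\Delta/8=h_K/2+O(1)$. By Siegel's theorem, $h_K\gg\Delta^{1/2-\epsilon}$. So the exponent $1/2$ in Theorem (6.1) cannot be lowered.

## References

[1] B. C. Berndt, Classical theorems on quadratic residues, *Enseign. Math.* 22 (1976), 261–304.

[2] J.-L. Colliot-Thélène and F. Xu, Brauer–Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms, *Compositio Math.* 145 (2009), 309–363.

[3] H. Davenport, *Multiplicative number theory*, 3rd ed., Springer, 2000.

[4] G. Faltings, Endlichkeitssätze für abelsche Varietäten über Zahlkörpern, *Invent. Math.* 73 (1983), 349–366.

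[5] H. Iwaniec and E. Kowalski, *Analytic number theory*, Amer. Math. Soc., 2004.

[6] D. G. James and C. Maclachlan, Fuchsian subgroups of Bianchi groups, *Trans. Amer. Math. Soc.* 348 (1996), 1989–2002.

[7] J. Jung and A. W. Reid, Embedding closed totally geodesic surfaces in Bianchi orbifolds, arXiv:2003.05427.

[8] M. Kneser, Darstellungsmaße indefiniter quadratischer Formen, *Math. Z.* 77 (1961), 188–194.

[9] D. Lowry-Duda and N. Zubrilina, Bianchi orbifolds containing closed embedded totally geodesic surfaces, with new pseudosquare computations, arXiv:2612.49253.

[10] C. Maclachlan and A. W. Reid, *The arithmetic of hyperbolic 3-manifolds*, Springer, 2003.

[11] D. E. Martin, A geometric study of circle packings and ideal class groups, arXiv:2202.10530.

[12] O. T. O'Meara, *Introduction to quadratic forms*, Springer, 1973.

[13] OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane $\mathrm{Re}\,s>7/8$, preprint, 30 September 2026, github.com/openai/math.

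[14] V. Platonov and A. Rapinchuk, *Algebraic groups and number theory*, Academic Press, 1994.

[15] L. Rédei and H. Reichardt, Die Anzahl der durch 4 teilbaren Invarianten der Klassengruppe eines beliebigen quadratischen Zahlkörpers, *J. Reine Angew. Math.* 170 (1934), 69–74.

[16] J.-P. Serre, *A course in arithmetic*, Springer, 1973.
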